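\documentclass{amsproc}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{construction}[theorem]{Construction}

\def\A{{\mathbb A}}
\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\Ga{{\mathbb G}_a}
\def\cB{{\mathcal B}}
\def\cD{{\mathcal D}}
\def\cF{{\mathcal F}}
\def\cL{{\mathcal L}}
\def\cM{{\mathcal M}}
\def\cO{{\mathcal O}}
\def\cP{{\mathcal P}}
\def\cR{{\mathcal R}}
\def\cW{{\mathcal W}}
\def\cX{{\mathcal X}}
\def\fu{{\mathfrak u}}
\def\hX{\widehat X}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\At}{At}
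\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}

\begin{document}

\title{Smooth limits of complete flag manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 32G05; Secondary 14M15, 14J45, 32J18}

\begin{abstract}
We study smooth families of compact complex manifolds whose general fiber is a complete flag manifold $G/B$, with no K\"ahler assumption on the central fiber. We prove that at least one of the $\P^1$-bundle structures of $G/B$ extends to the central fiber, and that the effective divisors on this fiber decide which ones do. It follows that the central fiber is $G/B$ if and only if it has no new effective divisor classes, and that all the smooth limits of the flag manifolds of $\SL_3$ and $\Sp_4$ are projective. Bend and break, which is not available here, is replaced by a counting argument for unipotent groups acting on the universal torsor.
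\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Rational homogeneous manifolds have no nontrivial small deformations \cite{Bott}, but their complex structure may jump at a special point of a family. Let us say that $X$ is a {\it smooth limit} of $S$ if there is a proper holomorphic submersion $\cX\to\Delta$ onto a disc, with central fiber $X$ and all the other fibers isomorphic to $S$. The problem of finding the smooth limits of a homogeneous manifold goes back to Kodaira and Spencer \cite{KS}, who raised it for the projective space. Siu \cite{Siu} proved that $\P^n$ is its only smooth limit, and Hwang \cite{Hw} proved the same for the quadrics $Q^n$, $n\geq 3$. The difficulty is that a smooth limit of projective manifolds need not be K\"ahler \cite{Hir62,MLi}. It may contain curves of zero or negative degree, so that rational curves of minimal degree may break in the limit.

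The general results on this problem exclude that possibility by hypothesis. For Picard number one, Hwang and Mok \cite{HM98,HM05} proved rigidity under K\"ahler deformation, with one exception found by Pasquier and Perrin \cite{PP}. For higher Picard number the limit is usually required to be a Fano manifold. Under this assumption Weber and Wi\'sniewski \cite{WW} proved that complete flag manifolds are rigid, and Li \cite{Li} treated many partial flag manifolds.

Here we consider arbitrary smooth limits of a complete flag manifold $G/B$, where $G$ is semisimple of rank $k\geq 1$. They need not be isomorphic to $G/B$, since $\P^1\times\P^1$ specializes to the Hirzebruch surface ${\mathbb F}_2$. In this example one of the two rulings is lost and the other one is kept. In general $G/B$ has $k$ structures of $\P^1$-bundle $\pi_i:G/B\to G/P_i$, and our main result says that they cannot all be lost.

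\begin{theorem}\label{thm:main}
Let $\cX\to\Delta$ be a proper holomorphic submersion whose fibers over $\Delta\setminus\{0\}$ are isomorphic to $G/B$. Then at least one of the maps $\pi_i$ extends to a $\P^1$-bundle $\cX\to\cX_i$ over $\Delta$. In particular, every smooth limit of $G/B$ is a $\P^1$-bundle over a smooth limit of some $G/P_i$.
\end{theorem}

We can also tell which of these maps extend. The homology groups of all the fibers are canonically identified, so the class $\Gamma_i$ of a fiber of $\pi_i$ makes sense on the central fiber $X$.

\begin{theorem}\label{thm:criterion}
For a family as in Theorem \ref{thm:main}:
\begin{itemize}
\item[(a)] $\pi_i$ extends if and only if $D\cdot\Gamma_i\geq 0$ for every effective divisor $D$ on $X$.
\item[(b)] $X\cong G/B$ if and only if the class of every effective divisor on $X$ is effective on the other fibers.
\end{itemize}
\end{theorem}

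For a limit of a Fano manifold of Picard number one the condition in (b) holds automatically, up to multiples. Thus (b) is the counterpart for $G/B$ of the theorems of Siu and Hwang. It also contains the theorem of Weber and Wi\'sniewski (Remark \ref{rem:fano}). When the limits of the manifolds $G/P_i$ are known, Theorem \ref{thm:main} reduces the whole problem to vector bundles:

\begin{corollary}\label{cor:ranktwo}
The smooth limits of the flag threefold $\SL_3/B$ are precisely the manifolds $\P(E)$, where $E$ is a vector bundle on $\P^2$ which is a specialization of $T_{\P^2}$. Those of $\Sp_4/B$ are precisely the manifolds $\P(E)$, where the vector bundle $E$ is a specialization of null-correlation bundles on $\P^3$, or of the spinor bundle on $Q^3$. In particular, all of them are projective.
\end{corollary}

The proofs go as follows. After fixing the notation in Section \ref{sec:notn}, we show in Section \ref{sec:purity} that the indeterminacy of a meromorphic map into $\cX$, as far as line bundles detect it, has pure codimension two. In Section \ref{sec:limit} we apply this to the map that parametrizes the fibers of $\pi_i$. We find that, when $\pi_i$ does not extend, either a multiple of its relative canonical class is effective on $X$, or there is an action of the additive group on the universal torsor of $X$. In Section \ref{sec:unipotent} these actions are used to build an affine space of rational curves, whose Hodge--Deligne polynomial leads to a contradiction in Section \ref{sec:proofs} if none of the $\pi_i$ extends. The case in which all of them extend is treated in Appendix \ref{sec:app}.

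Passing to limits of vector fields and foliations is the method of \cite{Siu,Hw}. Section \ref{sec:purity} rests on the positive definite quadratic relation in the cohomology of $G/B$, which was used by Weber and Wi\'sniewski \cite{WW}, and by Watanabe \cite{Wat}, to control extremal contractions of projective manifolds. The Appendix uses the Bott--Samelson construction and the characterization of $G/B$ given in \cite{OSWW,OSW}.

We do not prove that every smooth limit of $G/B$ is projective. Our argument cannot be iterated as it stands, because $G/P_i$ has, in general, no definite quadratic relation. For the same reason it does not settle the non-K\"ahler rigidity problem in Picard number one.

\medskip

\noindent{\bf Conventions:} A $\P^1$-bundle is a proper holomorphic submersion with fibers $\P^1$, and $\P(E)$ is the bundle of one-dimensional quotients of $E$. Moishezon manifolds are regarded as smooth proper algebraic spaces \cite{Art}.

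\section{Families of flag manifolds}\label{sec:notn}

Set $S=G/B$, $n=\dim S$ and $\Lambda=\Pic(S)=H^2(S,\Z)$. The classes $\Gamma_1,\dots,\Gamma_k$ form a basis of $\Lambda^\vee=H_2(S,\Z)$. We denote by $\omega_1,\dots,\omega_k$ the dual basis, by $\rho$ its sum, and by $\alpha_i$ the class of the relative tangent bundle of $\pi_i$. Thus the $\alpha_i$, $\Gamma_i$ and $\omega_i$ are the simple roots, the simple coroots and the fundamental weights. Recall that the $\omega_i$ generate the effective classes, that $\rho=-K_S/2$ is very ample, and that $\pi_i$ is the map defined by $\rho-\omega_i$.

We fix a scalar product on $\Lambda^\vee_\R$, invariant under the Weyl group, and an orthonormal basis $\lambda_1,\dots,\lambda_k$ of the dual space $\Lambda_\R$. Then
\begin{equation}\label{eq:root}
\alpha_i\cdot\beta=2(\Gamma_i,\beta)/|\Gamma_i|^2\qquad\mbox{for all }\beta\in\Lambda^\vee_\R.
\end{equation}
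By Borel's theorem \cite{Bor}, invariant homogeneous polynomials of positive degree vanish in the cohomology of $S$, so
\begin{equation}\label{eq:quad}
\lambda_1^2+\dots+\lambda_k^2=0\qquad\mbox{in }H^4(S,\R).
\end{equation}

\begin{setup}\label{setup}
From now on $f:\cX\to\Delta$ is a family as in Theorem \ref{thm:main}, with fibers $X_t$. We write $X=X_0$ and $\cX^*=\cX\setminus X$. The family is differentiably trivial, and it is locally holomorphically trivial over the punctured disc by the theorem of Fischer and Grauert. Hence an isomorphism of one of the fibers with $S$ identifies the cohomology rings of $\cX$ and of all the $X_t$ with that of $S$, and determines $\P^1$-bundles $\pi_i:\cX^*\to\cX_i^*$. We say that $\pi_i$ {\it extends} if it is the restriction of a $\P^1$-bundle $\cX\to\cX_i$ over $\Delta$, where $\cX_i$ is smooth and proper over $\Delta$.
\end{setup}

\begin{lemma}\label{lem:basic}
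The manifold $X$ is Moishezon, and $\Pic(\cX)=\Pic(X)=\Lambda$.
\end{lemma}

\begin{proof}
The sheaf $f_*\cO(-K_\cX)$ defines a meromorphic map to a projective space over $\Delta$ which embeds $\cX^*$. So $f$ is a Moishezon morphism, and its fibers are Moishezon \cite[Corollary 16]{Kol}. In particular the Hodge decomposition holds on $X$ \cite[(8.6)]{Kol}. Since the Betti numbers of the fibers are constant and their Hodge numbers are upper semicontinuous, the latter are constant, too. Therefore $\cO_X$ and $\cO_\cX$ have no higher cohomology, and the exponential sequence gives the result.
\end{proof}

We choose line bundles $\cL_{\omega_i}$ on $\cX$, define $\cL_\lambda$ for $\lambda\in\Lambda$ by tensor products, and set $L_\lambda=\cL_\lambda|_X$. If $\lambda$ is effective on $S$, then $\cL_\lambda$ has a nonzero section. After dividing it by a power of $t$, we may assume that it does not vanish identically on $X$.

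Let $\cM\subset\Lambda_\R^\vee$ be the closed convex cone of classes which have nonnegative degree on every effective divisor of $X$.

\begin{lemma}\label{lem:cone}
In the situation of \ref{setup}:
\begin{itemize}
\item[(a)] $\cM$ is nonzero, and it is contained in the cone spanned by the $\Gamma_i$.
\item[(b)] For every nonzero $\beta\in\cM$ there is an index $i$ with $\alpha_i\cdot\beta>0$.
\item[(c)] Every irreducible curve through a general point of $X$ has nonzero class.
\end{itemize}
\end{lemma}

\begin{proof}
Let $X'\to X$ be a modification with $X'$ smooth and projective, and let $A$ be very ample on $X'$. The image of $A^{n-1}$ is a nonzero element of $\cM$. The rest of (a) holds because the $\omega_i$ are effective on $X$. If $\beta=\sum b_i\Gamma_i\neq 0$ with $b_i\geq 0$, then $\sum b_i(\Gamma_i,\beta)>0$, and (b) follows from (\ref{eq:root}). Finally, let $C$ be an irreducible curve through a point $x$ over which $X'\to X$ is an isomorphism. The image of a general member of $|A|$ through $x$ is a divisor that meets $C$ and does not contain it. This proves (c).
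\end{proof}

Let $\hX\to X$ be the {\it universal torsor}, that is, the fiber product of the complements of the zero sections in the $L_{\omega_i}$. A point $\hat x$ over $x$ is a collection of nonzero vectors $\hat x(\lambda)\in L_\lambda|_x$, compatible with tensor products. The torus $H=\Hom(\Lambda,\C^*)$ acts by $(h\hat x)(\lambda)=\lambda(h)\hat x(\lambda)$, and $\At:=T_{\hX}/H$ is a vector bundle on $X$.

\begin{definition}\label{def:weight}
A holomorphic vector field $\partial$ on $\hX$ has {\it weight} $\lambda$ if $\partial(h\hat x)=\lambda(h)\,h_*\partial(\hat x)$ for all $h\in H$. Equivalently, it is given by a homomorphism $L_\lambda\to\At$. A {\it $\Ga$-action of weight $\lambda$} is an algebraic action $\varphi$ of the additive group on $\hX$, generated by a nonzero vector field of weight $\lambda$. It satisfies
\begin{equation}\label{eq:commute}
h\,\varphi(s)=\varphi\big(s/\lambda(h)\big)\,h.
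\end{equation}
\end{definition}

\section{Meromorphic maps into the family}\label{sec:purity}

Let $V$ be a complex manifold and $e:V\dashrightarrow\cX$ a meromorphic map. By Hironaka's theorems \cite{Hir75}, over any relatively compact open subset of $V$ there is a composition $\mu:\widetilde V\to V$ of blowups with smooth centers such that $\tilde e=e\circ\mu$ is holomorphic and the exceptional divisor has simple normal crossings. We may write
$$
\tilde e^*\cL_\lambda=\mu^*(e^\sharp\cL_\lambda)\otimes\cO(E_\lambda),
$$
where $E_\lambda$ is an exceptional divisor, and $e^\sharp\cL_\lambda$ is the line bundle on $V$ that extends $e^*\cL_\lambda$ from the open set $V^\circ$ on which $e$ is holomorphic. The divisor $E_\lambda$ is linear in $\lambda$, so it is defined for $\lambda\in\Lambda_\R$. We write $E_a=E_{\lambda_a}$.

\begin{definition}\label{def:Z}
The {\it numerical indeterminacy locus} of $e$ is the analytic set $Z(e)=\bigcup_\lambda\mu(\Supp E_\lambda)\subset V\setminus V^\circ$.
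\end{definition}

\begin{remark}\label{rem:curves}
Fix Hermitian metrics on the $\cL_\lambda$. A point $v$ lies outside $Z(e)$ if and only if, for every $\lambda$, a generator of $e^\sharp\cL_\lambda$ at $v$, seen as a section of $e^*\cL_\lambda$ on $V^\circ$, has norm bounded above and away from zero near $v$. So $Z(e)$ does not depend on $\mu$. Moreover, let $C\subset V$ be a smooth connected curve meeting $V^\circ$. Then $e|_C$ extends to a holomorphic map $c:C\to\cX$, and the isomorphism $(e^\sharp\cL_\lambda)|_C\cong c^*\cL_\lambda$ extends from $C\cap V^\circ$ to $C\setminus Z(e)$, by Riemann's extension theorem.
\end{remark}

Since $X$ might contain homologically trivial curves, we do not claim that $e$ is holomorphic outside $Z(e)$.

We will use the following standard form of the Hodge index theorem. Let $g:W\to W'$ be a nonconstant projective morphism from a connected manifold of dimension $d\geq 2$, let $A$ be $g$-ample, and let $E$ be a real divisor supported on one fiber. Then
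\begin{equation}\label{eq:index}
E^2\cdot A^{d-2}\leq 0,
\end{equation}
with strict inequality if $g$ is bimeromorphic and $E\neq 0$. Indeed, cutting with general relatively very ample divisors reduces this to the lemmas of Zariski and of Mumford--Grauert for surfaces \cite[III.2, III.8]{BPV}.

\begin{proposition}\label{prop:purity}
For every meromorphic map $e:V\dashrightarrow\cX$:
\begin{itemize}
\item[(a)] $Z(e)$ is empty or has pure codimension two.
\item[(b)] If $V$ is compact, then $\sum_a c_1(e^\sharp\cL_{\lambda_a})^2$, defined by linearity, is the class of an effective real cycle of codimension two.
\end{itemize}
\end{proposition}

\begin{proof}
Suppose that $Z(e)$ has a component of codimension $d\geq 3$. We restrict $e$ and $\mu$ to a general transversal slice at a general point of this component. So we may assume that $V$ is a ball of dimension $d$, and that the $E_a$ are supported over its center $o$ and are not all zero. The bundles $e^\sharp\cL_\lambda$ are now trivial, and (\ref{eq:quad}) gives
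$$
\sum_a c_1(E_a)^2=0\qquad\mbox{in }H^4(\widetilde V,\R).
$$
Choose an effective exceptional divisor $F=\sum m_bF_b$ such that $A=-F$ is $\mu$-ample. As the $E_a$ have compact support, the numbers
$$
q_b=\sum_aE_a^2\cdot F_b\cdot A^{d-3}
$$
are defined. If $\mu(F_b)=\{o\}$, then $F_b$ is compact, and $q_b=0$ by the relation above. Otherwise $q_b\leq 0$, by (\ref{eq:index}) applied to $F_b\to\mu(F_b)$. Hence
$$
\sum_aE_a^2\cdot A^{d-2}=-\sum_b m_bq_b\geq 0,
$$
which contradicts (\ref{eq:index}) for the bimeromorphic map $\mu$. This proves (a).

For (b), we pull back (\ref{eq:quad}) to $\widetilde V$ and push it forward to $V$, obtaining
$$
\sum_a c_1(e^\sharp\cL_{\lambda_a})^2=-\sum_a\mu_*(E_a^2).
$$
The class $\mu_*(E_a^2)$ is a combination of the components of $Z(e)$. The coefficient of a component is the self-intersection of $E_a$ on the preimage of a general surface germ transversal to it, and this is nonpositive by (\ref{eq:index}).
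\end{proof}

\section{The limit of a $\P^1$-bundle}\label{sec:limit}

In this section we fix an index $i$, and write $\alpha=\alpha_i$, $\Gamma=\Gamma_i$ and $\cL=\cL_\rho$. The lattice $\Lambda_0=\Gamma^\perp$ is generated by the $\omega_j$ with $j\neq i$, and $\Lambda=\Lambda_0\oplus\Z\rho$. For $x\in\cX^*$ we denote by $\ell_x$ the fiber of $\pi_i$ through $x$.

\subsection{Parametrizing the fibers}

The map $\pi_i$ is the restriction of the meromorphic map over $\Delta$ defined by $f_*\cL_{\rho-\omega_i}$. The kernel of the differential of this map is a saturated subsheaf $\cF\subset T_{\cX/\Delta}$ of rank one. It is reflexive, hence invertible, and we fix an isomorphism $\cF\cong\cL_\alpha$. A local generator $\xi$ of $\cF$ is a vector field which may have zeros on $X$. It does not vanish identically there, because $\cF$ is saturated.

An {\it $\cF$-connection} on a vector bundle $E$ is an operator $E\to E\otimes\cF^\vee$ satisfying the Leibniz rule for derivatives along $\cF$. It lifts $\xi$ to a linear vector field on $E$, so it defines a parallel transport along the flow of $\xi$, also at the zeros of $\xi$.

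Let $\cW$ be the bundle of first order jets of sections of $\cL$ along $\cF$:
\begin{equation}\label{eq:jets}
0\to\cL\otimes\cF^\vee\longrightarrow\cW\longrightarrow\cL\to 0.
\end{equation}
Given $\xi$ and a local trivialization of $\cL$, the jet of a section $y$ has coordinates $(y_0,y_1)=(y,\xi y)$. Since $\cL$ has degree one on $\ell_x$, we have
$$
\cW|_{\ell_x}=H^0(\ell_x,\cL)\otimes\cO_{\ell_x}.
$$
A trivial bundle on $\P^1$ has a unique holomorphic connection. Therefore $\cW$, and the $\cL_\lambda$ with $\lambda\in\Lambda_0$, have unique $\cF$-connections over $\cX^*$, compatible with tensor operations.

\begin{lemma}\label{lem:conn}
These $\cF$-connections extend holomorphically to $\cX$.
\end{lemma}

\begin{proof}
For $j\neq i$, take a global section $y$ of $\cL_{\omega_j}$ with $y|_X\neq 0$. It is horizontal, so the coefficient of the connection in a local trivialization is $-\xi y/y$. This function is holomorphic on $\cX^*$ and where $y\neq 0$, hence everywhere, by Hartogs' theorem. This proves the statement for all $\lambda\in\Lambda_0$.

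The horizontal sections of $\cW$ are the solutions of a system
\begin{equation}\label{eq:ode}
\xi y_0=y_1,\qquad \xi y_1=-ay_1-by_0,
\end{equation}
where $a$ and $b$ are holomorphic away from $X$. Here $a$ is the coefficient of the connection on $\det\cW=\cL_{2\rho-\alpha}$. Since $2\rho-\alpha\in\Lambda_0$, it is holomorphic. If $y$ is a global section of $\cL$ with $y|_X\neq 0$, then $b=-(\xi^2y+a\,\xi y)/y$, and we use Hartogs' theorem again.
\end{proof}

\begin{construction}\label{con:e}
Let $p:\cP=\P(\cW)\to\cX$, set $P=p^{-1}(X)$, and let $\delta:\cX\to\cP$ be the section given by (\ref{eq:jets}). For $x\in\cX^*$ we have $\cP_x=\P(H^0(\ell_x,\cL))=\ell_x$, and this defines a holomorphic map $e:\cP\setminus P\to\cX^*$. It is meromorphic on $\cP$. Indeed, a basis of $f_*\cL$ defines a map $\iota:\cX\dashrightarrow\P^m\times\Delta$, bimeromorphic onto its image, and $\iota\circ e$ is given by the jets of this basis, which are global sections of $\cO_\cP(1)$.

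Let $\psi_\tau$ be the local flow of $\xi$ near a point $x_0\in\cX$. Parallel transport followed by evaluation gives a quotient
$$
\kappa(x,\tau):\ \cW_x\longrightarrow\cW_{\psi_\tau(x)}\longrightarrow\cL_{\psi_\tau(x)},\qquad (y_0,y_1)\mapsto y_0+\tau y_1+O(\tau^2).
$$
So $\kappa$ maps a neighborhood of $(x_0,0)$ biholomorphically onto a neighborhood of $\delta(x_0)$ in $\cP$. For $x\in\cX^*$ we have
\begin{equation}\label{eq:flow}
e(\kappa(x,\tau))=\psi_\tau(x).
\end{equation}
It follows that $e$ is holomorphic near $\delta(\cX)$, and that (\ref{eq:flow}) holds for $x\in X$ as well.

Over $\cP\setminus P$, parallel transport also gives isomorphisms
\begin{equation}\label{eq:isos}
p^*\cL_\lambda\cong e^\sharp\cL_\lambda\quad(\lambda\in\Lambda_0),\qquad\qquad \cO_\cP(1)\cong e^\sharp\cL.
\end{equation}
By Lemma \ref{lem:conn} and the description of $\kappa$, they extend as isomorphisms to a neighborhood of $\delta(\cX)$. A holomorphic section on the complement of a smooth connected divisor which extends across one point of the divisor extends everywhere (Thullen's theorem). Applying this to (\ref{eq:isos}) and to the inverse maps, we see that they are isomorphisms on the whole of $\cP$.
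\end{construction}

Set $Z=Z(e)$. It is contained in $P\setminus\delta(X)$, and by Proposition \ref{prop:purity} {\it it is either empty or a divisor in $P$}. The connection lifts $\psi_\tau$ to a local flow on $\cP$. This flow leaves $e$ invariant, since it does so over $\cX^*$, and so it preserves $Z$. For $x\in X$, we denote by $c_x:\cP_x\to X$ the holomorphic map induced by $e$, as in Remark \ref{rem:curves}.

\subsection{The two possible limits}

We start with the case in which nothing is lost.

\begin{proposition}\label{prop:empty}
If $Z$ is empty, then $\pi_i$ extends.
\end{proposition}

\begin{proof}
Let $x\in X$. By Remark \ref{rem:curves} and (\ref{eq:isos}), $c_x^*\cL$ has degree one. So $c_x$ is not constant, and (\ref{eq:flow}) shows that $\xi(x)\neq 0$. Thus $\cF$ is a regular foliation on $\cX$. The map $c_x$ is tangent to $\cF$ near $\delta(x)$, hence everywhere, so it is a nonconstant map from $\P^1$ to the leaf through $x$. We conclude that all the leaves are isomorphic to $\P^1$. By Reeb's stability theorem, each leaf has arbitrarily small saturated neighborhoods which fiber trivially over a transversal polydisc. The space of leaves is then a complex manifold $\cX_i$, smooth and proper over $\Delta$, and $\cX\to\cX_i$ is a $\P^1$-bundle.
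\end{proof}

\begin{proposition}\label{prop:action}
Assume that $\pi_i$ does not extend, and that no positive multiple of $-\alpha$ is effective on $X$. Then $Z$ is a section of $P\to X$, with normal bundle $L_{-\alpha}$. Moreover there is a $\Ga$-action of weight $\alpha$ on $\hX$ such that, for every $\hat x$ over $x\in X$, the orbit map of $\hat x$ lifts the restriction of $c_x$ to $\cP_x\setminus Z\cong\A^1$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:empty}, $Z$ is a nonempty divisor in $P\setminus\delta(X)$. This open set parametrizes the splittings of (\ref{eq:jets}), so it is an affine bundle modeled on $L_{-\alpha}$. Being compact, $Z$ is finite over $X$, of some degree $d\geq1$, and it is locally defined by a monic polynomial in the fiber coordinate. The barycenter of the roots is a section of the affine bundle. If we take it as the origin, the remaining coefficients become global sections of $L_{-m\alpha}$, for $2\leq m\leq d$. They vanish by hypothesis, and the first assertion follows.

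The section $Z$ corresponds to a line subbundle $N\subset\cW|_X$ which maps isomorphically onto $L_\rho$. The connection preserves $N$, because its flow preserves $Z$. We obtain an $\cF$-connection on $L_\rho$ and hence, by Lemma \ref{lem:conn}, compatible $\cF$-connections $\nabla$ on all the $L_\lambda$. These amount to a homomorphism $L_\alpha\to\At$ lifting $\cF|_X\to T_X$, that is, to a nonzero vector field $\partial$ of weight $\alpha$. We must show that it is complete and that its flow is algebraic.

In the coordinates of (\ref{eq:ode}), write $N=\{y_1=vy_0\}$. Its invariance means that $\xi v+v^2+av+b=0$. The splitting $\cW|_X=L_\rho\oplus L_{\rho-\alpha}$ has coordinates $\sigma_0=y_0$ and $\sigma_1=y_1-vy_0$, in which (\ref{eq:ode}) becomes $(\xi-v)\sigma_0=\sigma_1$, $(\xi+a+v)\sigma_1=0$. In other words,
\begin{equation}\label{eq:split}
\nabla\sigma_0=\sigma_1,\qquad\nabla\sigma_1=0.
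\end{equation}

Let $\hat c(z)$ be the integral curve of $\partial$ through $\hat x$, defined for small $z$. Its projection to $X$ is a reparametrized trajectory of $\xi$, with velocity $\hat c(z)(\alpha)$, and the frames $\hat c(z)(\lambda)$ are horizontal along it. In these frames (\ref{eq:split}) reads $\sigma_0'=\sigma_1$, $\sigma_1'=0$. So transport and evaluation at time $z$ give the quotient
$$
\kappa_{\hat x}(z):\ \cW_x\to\C,\qquad(\sigma_0,\sigma_1)\mapsto\sigma_0+z\sigma_1,
$$
where we use the basis $\hat x(\rho),\hat x(\rho-\alpha)$ of $\cW_x$. This formula defines an isomorphism $\kappa_{\hat x}:\C\to\cP_x\setminus Z$. By Construction \ref{con:e}, for small $z$ the point $\hat c(z)$ is described as follows:
\begin{itemize}
\item it lies over $c_x(\kappa_{\hat x}(z))$;
\item for $\lambda\in\Lambda_0$, the vector $\hat c(z)(\lambda)$ is the image of $\hat x(\lambda)$ under (\ref{eq:isos});
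\item $\hat c(z)(\rho)$ is the image under (\ref{eq:isos}) of $\hat x(\rho)\in N_x$, seen as a section of $\cO_{\cP_x}(1)$.
\end{itemize}
The last section vanishes only at $\cP_x\cap Z$. By Remark \ref{rem:curves}, these rules define a holomorphic map $\C\to\hX$, which is an integral curve of $\partial$ by the identity theorem. Hence $\partial$ is complete.

Finally, $P$ and $X$ are Moishezon, and $e$ restricts to a meromorphic map between them. So the same rules show that the holomorphic flow $\C\times\hX\to\hX$ is a rational map. It is therefore a morphism of algebraic spaces.
\end{proof}

\section{Unipotent actions on the universal torsor}\label{sec:unipotent}

Let $\hat c:\A^1\to\hX$ be a morphism. Its projection to $X$ extends to a map $c:\P^1\to X$, and we call $\beta=c_*[\P^1]\in\Lambda^\vee$ the {\it class} of $\hat c$. The rational section $\hat c(\lambda)$ of $c^*L_\lambda$ has neither zeros nor poles on $\A^1$, so it has order $\lambda\cdot\beta$ at infinity. Thus $\beta$ is the unique cocharacter $z\mapsto z^\beta$ of $H$ for which $z^\beta\hat c(z)$ has a limit in $\hX$ as $z\to\infty$.

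\begin{lemma}\label{lem:class}
Let $\varphi$ be a $\Ga$-action of weight $\alpha$, and let $\hat c$ have class $\beta$. If $\alpha\cdot\beta>0$, then $z\mapsto\varphi(sz)\hat c(z)$ has class $\beta$ for every $s\in\C$.
\end{lemma}

\begin{proof}
By (\ref{eq:commute}) we have $z^\beta\varphi(sz)\hat c(z)=\varphi(sz^{1-\alpha\cdot\beta})\,z^\beta\hat c(z)$. This has a limit, because $\alpha\cdot\beta\geq1$.
\end{proof}

The next statement is our substitute for bend and break.

\begin{proposition}\label{prop:count}
Let $\varphi_j$, $j\in J$, be a finite nonempty collection of $\Ga$-actions on $\hX$, of weights $\alpha_j$. Assume that there is a class $\gamma\in\cM$ with $\alpha_j\cdot\gamma=1$ for all $j\in J$. Then there is a nonzero class $\beta\in\cM$ with $\alpha_j\cdot\beta\leq 0$ for all $j\in J$.
\end{proposition}

\begin{proof}
{\it Step 1: the actions generate a unipotent group.} Let $\partial_j$ be the generator of $\varphi_j$, and let $\fu$ be the Lie algebra generated by the $\partial_j$. A bracket of length $d$ has a weight $\lambda$ with $\lambda\cdot\gamma=d$, so $\fu$ is graded by length. Since $X$ is Moishezon, $\At^\vee$ has a basis of rational sections, and so $\At$ is a subsheaf of $L_\nu^{\oplus r}$ for some $\nu$ and $r$. If there is a nonzero vector field of weight $\lambda$, then $L_{\nu-\lambda}$ has a nonzero section, and $\lambda\cdot\gamma\leq\nu\cdot\gamma$. Hence $\fu$ is finite dimensional and nilpotent.

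By a theorem of Palais \cite[Ch.~IV]{Pal}, a finite dimensional Lie algebra generated by complete vector fields integrates to an action of the corresponding simply connected group. In our case this is a unipotent group $U$, containing the $\varphi_j$ as one-parameter subgroups. Its action is algebraic, because $U$ is a finite product of these subgroups. The grading gives endomorphisms $\theta_z$ of $U$, depending polynomially on $z\in\C$, such that $\theta_0$ is trivial and $\theta_z(\varphi_j(s))=\varphi_j(sz)$.

{\it Step 2: an affine space of curves.} For $g\in U$ and $\hat x\in\hX$, consider the curve $z\mapsto\theta_z(g)\hat x$. Its class is a constructible function of $(g,\hat x)$. This follows by Noetherian induction since, for any smooth locally closed $T\subset U\times\hX$, the corresponding rational map $\P^1\times T\dashrightarrow X$ is a morphism over a dense open subset of $T$. We may therefore fix a point $\hat x$ such that:
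\begin{itemize}
\item[(i)] $\partial_j(\hat x)\neq 0$ for all $j\in J$;
\item[(ii)] its image in $X$ satisfies Lemma \ref{lem:cone} (c);
\item[(iii)] every class which occurs at $\hat x$ occurs at a Zariski dense set of points.
\end{itemize}
Write $\hat c_g(z)=\theta_z(g)\hat x$. By (iii), the class of $\hat c_g$ is represented by a map whose image is not contained in any prescribed divisor, so it belongs to $\cM$.

The elements $g$ for which $\hat c_g$ is constant form a closed subgroup $U_0\subset U$, and $\hat c_g$ depends only on the coset $gU_0$. As a homogeneous space of a unipotent group, $Y=U/U_0$ is isomorphic to an affine space $\A^m$, and $m\geq 1$ by (i). It is a finite disjoint union of constructible sets $Y_\beta$, according to the class $\beta$ of the curve. If $\hat c_g$ has class zero, then its projection to $X$ is constant by (ii). So $\hat c_g$ is a morphism from $\A^1$ to a torus, and it is constant. Hence $Y_0$ is a single point.

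{\it Step 3: counting.} Suppose that the statement is false. Then, for every $\beta\neq0$ with $Y_\beta\neq\emptyset$, we may choose $j\in J$ with $\alpha_j\cdot\beta>0$. We have
$$
\hat c_{\varphi_j(s)g}(z)=\varphi_j(sz)\,\hat c_g(z),\qquad
\hat c_{\varphi_j(s)g}^{\,\prime}(0)=\hat c_g^{\,\prime}(0)+s\,\partial_j(\hat x).
$$
By the first formula and Lemma \ref{lem:class}, the action of $\varphi_j$ on $Y$ preserves $Y_\beta$. Take a linear form $l$ on $T_{\hat x}\hX$ with $l(\partial_j(\hat x))=1$. By the second formula, the morphism $Y\to\A^1$, $gU_0\mapsto l(\hat c_g^{\,\prime}(0))$, is equivariant for the action of $\Ga$ on $\A^1$ by translations. It follows that $Y_\beta\cong\A^1\times Y'_\beta$, where $Y'_\beta$ is the part of $Y_\beta$ lying over $0$.

The Hodge--Deligne polynomial $\mathrm{HD}(\,\cdot\,)\in\Z[u,v]$ is additive on constructible sets, is multiplicative, and takes the value $uv$ on $\A^1$ \cite{DK}. So
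$$
(uv)^m=\mathrm{HD}(Y)=1+uv\sum_{\beta\neq 0}\mathrm{HD}(Y'_\beta).
$$
Setting $u=v=0$ we get a contradiction.
\end{proof}

\section{Extension of the $\P^1$-bundle structures}\label{sec:proofs}

In order to apply Proposition \ref{prop:count}, we need to choose the right set of simple roots.

\begin{lemma}\label{lem:J}
There are a nonempty set $J\subset\{1,\dots,k\}$ and a class $\gamma\in\cM$ such that:
\begin{itemize}
\item[(a)] for every nonzero $\beta\in\cM$ there is an index $j\in J$ with $\alpha_j\cdot\beta>0$;
\item[(b)] $\alpha_j\cdot\gamma=1$ for all $j\in J$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:cone}, the whole set of indices satisfies (a) and the empty set does not. Let $J$ be a minimal set satisfying (a). For each $j\in J$ there is then a nonzero $\gamma_j\in\cM$ with $\alpha_l\cdot\gamma_j\leq 0$ for all $l\in J\setminus\{j\}$. So the matrix $C=(\alpha_l\cdot\gamma_j)_{l,j\in J}$ can be written as $s\,\mathrm{Id}-C'$, where $C'$ has nonnegative entries.

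By the Perron--Frobenius theorem, the spectral radius $r$ of $C'$ is an eigenvalue, with an eigenvector $v$ whose entries are nonnegative. The class $\sum v_j\gamma_j\in\cM$ is nonzero, by Lemma \ref{lem:cone} (a), and its degree on $\alpha_l$ is $(s-r)v_l$. Property (a) implies that $s>r$. Hence $C$ is invertible, and $C^{-1}=\sum_{d\geq 0}s^{-d-1}C'^{\,d}$ has nonnegative entries. We take $\gamma=\sum w_j\gamma_j$, where $w=C^{-1}(1,\dots,1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $J$ and $\gamma$ as in Lemma \ref{lem:J}, and suppose that none of the $\pi_j$, $j\in J$, extends. Since $\gamma\in\cM$ and $\alpha_j\cdot\gamma=1$, no positive multiple of $-\alpha_j$ is effective on $X$. Proposition \ref{prop:action} then provides a $\Ga$-action of weight $\alpha_j$ for every $j\in J$. The class given by Proposition \ref{prop:count} contradicts Lemma \ref{lem:J} (a).
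\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
If $\pi_i$ extends, its fibers cover $X$, so $\Gamma_i\in\cM$. Assume that it does not extend. We use the notation of Section \ref{sec:limit}, and look for an effective divisor of negative degree on $\Gamma$. If a positive multiple of $-\alpha$ is effective we are done, since $\alpha\cdot\Gamma=2$. So we may assume that Proposition \ref{prop:action} applies, and gives an action $\varphi$.

Let $\beta$ be the class of a general orbit $\hat c(z)=\varphi(z)\hat x$, that is, the class of $c_x$ for general $x$. It is nonzero, by Lemma \ref{lem:cone} (c). The curve $\varphi(-z)\hat c(z)$ is constant, so $\alpha\cdot\beta\leq 0$ by Lemma \ref{lem:class}. By (\ref{eq:root}), this means that $(\beta,\Gamma)\leq 0$.

Consider the restriction $e_0:P\dashrightarrow X$ of $e$. It is holomorphic along a general fiber of $p$, which it maps to a curve of class $\beta$. It is also holomorphic along $\delta(X)$, which is disjoint from $Z$, and $e_0\circ\delta$ is the identity. Since $H^2(P,\Z)=p^*\Lambda\oplus\Z[Z]$, it follows that
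$$
c_1(e_0^\sharp\cL_\lambda)=p^*\lambda+(\lambda\cdot\beta)[Z].
$$
We apply Proposition \ref{prop:purity} (b) to $e_0$, and push forward to $X$, using that $p_*([Z]^2)=-\alpha$. We find that
$$
D=2\sum_a(\lambda_a\cdot\beta)\lambda_a-|\beta|^2\alpha
$$
is the class of an effective real divisor. As $D\cdot\Gamma=2(\beta,\Gamma)-2|\beta|^2<0$, one of its components has negative degree on $\Gamma$. This proves (a).

If every effective class on $X$ is effective on $S$, then all the $\pi_i$ extend by (a), and $X\cong S$ by Proposition \ref{prop:all} below. Conversely, if $X\cong S$, then the family is locally trivial, and the effective classes are the same on all the fibers.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ranktwo}]
Choose $i$ such that $\pi_i$ extends. The general fiber of $\cX_i\to\Delta$ is $\P^2$, $\P^3$ or $Q^3$, and so is the central one, by \cite{Siu,Hw}. After shrinking the disc we have $\cX_i\cong G/P_i\times\Delta$. Since $\omega_i\cdot\Gamma_i=1$, the manifold $\cX$ is the projectivization of the rank two vector bundle $\pi_{i*}\cL_{\omega_i}$. For $t\neq 0$ this restricts to a twist of $T_{\P^2}$, of a null-correlation bundle, or of the spinor bundle, respectively. Conversely, the projectivization of any such family of vector bundles is a family as in Theorem \ref{thm:main}.
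\end{proof}

\begin{remark}\label{rem:fano}
If $X$ is a Fano manifold, then $\rho$ is ample on it. The limits of the fibers of $\pi_i$ cover $X$ and have degree one on $\rho$, so they are irreducible, and $\Gamma_i\in\cM$ for every $i$. Theorem \ref{thm:criterion} then gives $X\cong G/B$, which is the main result of \cite{WW}. For the specialization of $\P^1\times\P^1$ to ${\mathbb F}_2$, the divisor $D$ found above is supported on the negative section.
\end{remark}

\appendix

\section{Limits in which all the $\P^1$-bundles extend}\label{sec:app}

By \cite[Theorem A.1]{OSW}, which refines the main theorem of \cite{OSWW}, a projective manifold of Picard number $k$ is a complete flag manifold if it has $k$ independent $K$-negative extremal rays whose contractions are $\P^1$-bundles. To use this result we have to show first that $X$ is projective.

\begin{proposition}\label{prop:all}
In the situation of \ref{setup}, if all the $\pi_i$ extend, then $X\cong G/B$.
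\end{proposition}

\begin{proof}
For a word $w=(i_1,\dots,i_r)$, consider the Bott--Samelson space of chains
$$
\cB_w=\{(x_0,\dots,x_r)\in\cX^{r+1}\ |\ \pi_{i_a}(x_{a-1})=\pi_{i_a}(x_a)\mbox{ for all }a\}.
$$
Each of the two endpoint maps makes $\cB_w$ a tower of $r$ $\P^1$-bundles over $\cX$. Let $\cR_w\subset\cX\times_\Delta\cX$ be its image under $(x_0,x_r)$. This is an irreducible analytic set, equal to the closure of its part over the punctured disc. The fibers of both of its projections have dimension at most $r$.

Let $w_0$ be the longest element of the Weyl group, and let $s_j$ be the $j$-th simple reflection. For a reduced word of $w_0s_j$, which has length $n-1$, we obtain a divisor $\cD_j\subset\cX\times_\Delta\cX$. For $x\in\cX^*$, its fiber $\cD_j(x)$ is a Schubert divisor, of class $\omega_j$. By the bound on the dimension of the fibers, $\cD_j(x)$ is a divisor of class $\omega_j$ also for $x\in X$. By the same bound for the other projection, a given point $y\in X$ does not lie on $\cD_j(x)$ for general $x\in X$. Hence every $L_{\omega_j}$ is globally generated.

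We claim that $L_\rho$ is ample. Otherwise there is an irreducible curve $C\subset X$ of degree zero on all the $\omega_j$. For general $x\in X$, it is disjoint from all the $\cD_j(x)$. Let $w$ be a reduced word of $w_0$. Then $\cR_w=\cX\times_\Delta\cX$, and each divisor $\{x_{a-1}=x_a\}$ of $\cB_w$ maps into $\bigcup_j\cD_j$, since both facts hold over the punctured disc. So the chains which start at $x$ and end on $C$ form a compact analytic set of positive dimension, on which $x_{a-1}\neq x_a$ for all $a$. But the chains from $x$ which satisfy these inequalities form a tower of affine line bundles over a point, and such a tower contains no compact analytic set of positive dimension. This proves the claim.

Thus $X$ is projective. The $\omega_j$ are nef and the classes $\Gamma_i$ of the dual basis are effective, so the $\Gamma_i$ span the cone of curves of $X$, and the $\pi_i$ are the contractions of its extremal rays. By the theorem quoted above, $X$ is a complete flag manifold. Then $H^1(X,T_X)=0$ by \cite{Bott}, and $X$ is isomorphic to the nearby fibers.
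\end{proof}

\end{document}
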